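\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Boolean networks with arbitrary functions:
Periodicity of the ordered phase and the complete critical condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical condition of a random Boolean network is usually obtained from the influence $I$ of the inputs at a stationary activity. In a general ensemble, however, the activity may oscillate with any period or be aperiodic. Here we prove, for every nontrivial ensemble of $k$-input functions, that damage in the infinite network heals if and only if the activity converges to a cycle on which the geometric mean of $kI$ is at most one. We also prove that such cycles have bounded period, the longest being $\exp[\kappa k^3+O(k^2\ln k)]$ with an explicit $\kappa\approx0.0367$. Finitely many polynomial inequalities therefore decide whether an ensemble supports order.
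\end{abstract}

\maketitle

Regulatory and neural networks keep working although their components are constantly perturbed. Boolean networks (BNs) are the simplest setting in which to ask what local rules make this possible~\cite{kauffman}. Depending on the rules, a small perturbation either heals, and the network is ordered, or spreads to a finite fraction of the units, and the network is chaotic.

We consider $N$ units with states in $\{0,1\}$, updated in parallel by
\begin{equation}
\sigma_i(t+1)=F_i[\sigma_{i_1}(t),\dots,\sigma_{i_k}(t)].
\end{equation}
Each unit draws, independently and once and for all, $k\ge2$ uniformly random inputs and a function from an ensemble ${\cal E}$. The ensemble can be any probability distribution on the Boolean functions of $k$ variables. Functions may ignore variables, so all in-degree distributions bounded by $k$ are included. We exclude only the trivial ensembles in which every function copies or negates a single input, since these conserve damage.

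Derrida and Pomeau~\cite{derrida} located the transition for random truth tables, and Shmulevich and Kauffman~\cite{shmulevich} related it to the average influence $I$ of a variable. Moreira and Amaral~\cite{moreira} observed that $I$ must be evaluated at the activity, or fraction of active units, that the dynamics selects. They proposed the condition $kI=1$ for arbitrary ensembles and solved it for canalizing functions. Rigorous versions are known when $I$ is constant in time, either under symmetry assumptions on ${\cal E}$~\cite{lynch,seshadhri} or, for recursions on trees, at a fixed point of the activity~\cite{johnson}.

The activity need not settle, however. It obeys a nonlinear map~\cite{kesseli}, which can be chaotic~\cite{andrecut}. Greil and Drossel~\cite{greil} found two-input networks in which it has period two and the stationary criterion predicts the wrong phase. They corrected the criterion by multiplying the two values of $kI$. They also anticipated higher periods and period-doubling cascades, and called for a better classification.

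Here we give a complete classification of damage spreading in these networks. Multiplying $kI$ along the orbit of the activity is a familiar linear test, but it appears to give a separate condition for every period and no closed condition for aperiodic orbits. We prove that an aperiodic activity always makes the network chaotic, and that the test on cycles is exact for the nonlinear dynamics. We then show that only finitely many periods are compatible with order at each $k$, and we determine the leading asymptotics of the longest one.

We start the network with each unit independently active with probability $q_0\in(0,1)$. A replica is made by redrawing each initial state with probability $\delta\in(0,1]$. Let $q_t$ be the activity and $h_t$ the fraction of units on which the replicas differ. We take $N\to\infty$ at fixed $t$, where the annealed equations are exact~\cite{weisbuch}. Indeed, the ancestors of two given units over $t$ steps form disjoint trees with probability tending to one. By Chebyshev's inequality, $q_t$ and $h_t$ then converge in probability to the solution of
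\begin{equation}
q_{t+1}=g(q_t),\qquad h_{t+1}=\Psi(q_t,h_t),
\end{equation}
where $g$ and $\Psi$ are computed with independent inputs.

Write $B^k_m(q)=\binom km q^m(1-q)^{k-m}$, and let $b_m$ be the probability of an active output when $m$ randomly chosen inputs are active. Then
\begin{equation}
g(q)=\sum_{m=0}^k b_mB^k_m(q).
\end{equation}
An input is pivotal if flipping it changes the output. Let $\lambda(q)=kI(q)$ be the mean number of pivotal inputs at activity $q$. We split it into the parts $\lambda_+$ and $\lambda_-$ for which activating the input raises or lowers the output. Sorting by the number of other active inputs gives
\begin{equation}
\lambda_\pm=k\sum_{m=0}^{k-1}\pi_m^\pm B^{k-1}_m,
\qquad \pi_m^+-\pi_m^-=b_{m+1}-b_m,
\label{e.pm}
\end{equation}
with $\pi_m^\pm\ge0$ and $\pi_m^++\pi_m^-\le1$. Hence
\begin{equation}
\lambda=\lambda_++\lambda_-,\qquad g'=\lambda_+-\lambda_-,
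\label{e.russo}
\end{equation}
the second identity being the Margulis--Russo formula~\cite{odonnell}. In particular $|g'|\le\lambda\le k$, $|\lambda'|\le k^2$, and $|g''|\le2k^2$. If all functions are constant, then $\lambda=0$ and everything below is immediate. We may thus assume that $g$ maps $(0,1)$ into itself and that $\lambda>0$ there.

The mean number of inputs that are both damaged and pivotal is $\lambda h$. That number equals the indicator of a damaged output unless two or more inputs are damaged, so
\begin{equation}
|\Psi(q,h)-\lambda(q)h|\le k^2h^2.
\label{e.lin}
\end{equation}
For larger $h$, put $v=q(1-q)$ and expand $F$ in the orthonormal basis $\prod_{i\in S}[(\sigma_i-q)/\sqrt v]$~\cite{odonnell}. Let $W_j$ be the ensemble mean of the sum of the squared coefficients with $|S|=j$. The two copies of an input have correlation $1-h/(2v)$, which yields
\begin{equation}
\Psi(q,h)=2\sum_{j=1}^kW_j(q)\Big[1-\Big(1-\frac h{2v}\Big)^j\Big].
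\end{equation}
Since $\sum_{j\ge1} W_j\le g(1-g)$, the dynamics preserves the range $0\le h\le2v$. On this range $\Psi$ is increasing and concave in $h$, so $\Psi\le\lambda h$. The inequality is strict for $h>0$ if some function in ${\cal E}$ depends on two or more inputs, because such a function has degree at least two.

We write $g^n$ for the $n$th iterate and $\Lambda_n(q)=\prod_{t<n}\lambda(g^t(q))$. A cycle $y_1,\dots,y_p$ of $g$ will be called \emph{ordered} if
\begin{equation}
\Lambda\equiv\prod_{j=1}^p kI(y_j)\le1.
\label{e.crit}
\end{equation}
Our first result is the following dichotomy~\cite{flip}.

\emph{If $q_t$ converges to an ordered cycle, then $h_t\to0$ for every $\delta$. In all other cases $\Lambda_t(q_0)$ grows exponentially, and $\liminf_t h_t\ge h_*$ for some $h_*>0$ independent of $\delta$.}

To prove it, let $\omega$ be the set of accumulation points of $q_t$, so that $g(\omega)=\omega$. Suppose first that $\omega$ contains an end point, say $0$. Since $(0,1)$ is invariant, $g$ permutes $\omega\cap\{0,1\}$, and $g^2$ fixes these points. The even or the odd subsequence $x_n$ of the orbit has infinitely many record minima $x_{n+1}$, which tend to $0$. Along them, every accumulation point of $x_n$ lies in $\omega$ and is sent to $0$ by $g^2$, so it equals $0$. The polynomial $g^2(x)-x$ is therefore negative at arbitrarily small $x>0$, and hence at all small $x>0$.

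It follows that $x_n\to0$ and $0\le(g^2)'(0)\le1$, so the orbit converges to a cycle in $\{0,1\}$. At a point of this cycle all functions give the same output, so one of $\lambda_\pm$ vanishes and $\lambda=|g'|$. The cycle is thus ordered, and $h_t\le2q_t(1-q_t)\to0$. From now on we may assume that the orbit stays in a compact subset of $(0,1)$.

Suppose next that it converges to an ordered cycle. If $\Lambda<1$, then $h_t\le\Lambda_t(q_0)h_0\to0$. If $\Lambda=1$, some function depends on two inputs, since otherwise $\lambda$ would be a constant below one. Let $\bar h_j$ be the upper limit of $h_t$ along the times at which $q_t\to y_j$. By continuity and monotonicity,
\[
\bar h_{j+1}\le\Psi(y_j,\bar h_j)\le\lambda(y_j)\bar h_j ,
\]
and the second inequality is strict if $\bar h_j>0$. Going once around the cycle forces all $\bar h_j=0$.

For the converse, suppose that some $y\in\omega$ has $\Lambda_n(y)\le2$ for all $n$. We show that the orbit converges to a cycle. This is clear if $g$ is monotone. Otherwise both $\lambda_\pm$ are positive on $(0,1)$, and Eq.~(\ref{e.russo}) gives $|g'|<\lambda$. There are then $\alpha<1$ and $r>0$ such that $|g'(x')|\le\alpha\lambda(x)$ whenever $x\in\omega$ and $|x'-x|\le2r$. By induction, $|(g^n)'|\le\alpha^n\Lambda_n(y)\le2\alpha^n$ on $U=[y-r,y+r]$. The orbit comes within $r/2$ of $y$ at two times $t$ and $t+n$ with $2\alpha^n\le1/4$. Thus $g^n$ is a contraction of $U$ into itself, and the orbit converges to a cycle. This cycle contains $y$, so it is ordered.

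Consequently, if the orbit does not converge to an ordered cycle, each $y\in\omega$ has an $n$ with $\Lambda_n(y)>2$. By compactness, the orbit eventually splits into blocks of bounded length, over each of which the product of $\lambda$ exceeds two. This gives exponential growth, and also a fixed $n$ with $\Lambda_n(q_t)\ge4$ for all large $t$. By Eq.~(\ref{e.lin}) and the monotonicity of $\Psi$, there is an $h_*>0$ with $h_{t+n}\ge2\min(h_t,h_*)$ for these $t$. Since $h_t$ never vanishes, the dichotomy follows.

For the canalizing ensemble of Ref.~\cite{moreira} the map $g$ is affine. When its slope lies in $(-1,1)$, Eq.~(\ref{e.crit}) reduces to the condition found there. In general, neither the value of $kI$ at a fixed point nor its arithmetic mean over the cycle determines the phase.

As an example, take $k=10$. Let $F\equiv1$ with probability $a\le0.1$, and otherwise let $F=1$ exactly when one to seven inputs are active. With $T_j=\sum_{m\ge j}B^k_m$,
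\begin{align*}
g&=a+(1-a)(T_1-T_8),\\
\lambda&=10(1-a)[(1-q)^9+36q^7(1-q)^2].
\end{align*}
One finds $1-g(1/3)\le1225/3^{10}<0.021$, whence $a\le g^2(1/3)<a+0.002$. So $g^3(1/3)$ is below $0.02$ at $a=0$ and above $0.6$ at $a=0.1$, and for some intermediate $a$ the point $1/3$ has period three. The first two values of $\lambda$ on this cycle are below $1/3$ and $0.16$, and the third is between $3$ and $10$. Their mean exceeds one, yet $\Lambda<0.54$ and damage heals. Moreover, $g$ is concave on $[0,7/9]$, $g(0.6)>0.8$, and $g<0.6$ on $[0.75,1]$. Every fixed point thus lies in $(0.6,0.75)$, where $\lambda>1.4$.

We now ask how many periods must be examined. The map $g$ by itself sets no limit. For $k=9$ and $\mu\le3.6$, the choice $b_m=\mu m(9-m)/72$ gives the logistic map $\mu q(1-q)$, with its entire period-doubling cascade. Let $P(k)$ be the supremum of the periods of ordered cycles over all $k$-input ensembles. Our second result is that \emph{$P(k)$ is finite for every $k$, and}
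\begin{subequations}
\label{e.main}
\begin{align}
\ln P(k)&=\kappa k^3+O(k^2\ln k),\\
\kappa&=\max_{0<\beta<1}\frac{\beta(1-\beta)}2\ln\big(1+e^{-H(\beta)/\beta}\big),
\end{align}
\end{subequations}
where $H(\beta)=-\beta\ln\beta-(1-\beta)\ln(1-\beta)$. The maximum lies near $\beta=0.71$ and gives $\kappa\approx0.0367$.

The upper bound rests on a counting inequality, which uses the total variation of a logarithmic slope in the spirit of Denjoy's theory~\cite{demelo}. Let $Y\subset(0,1)$ be an ordered cycle of period $p\ge3$. Let $r(y)$ be the distance from $y\in Y$ to its nearest neighbor in $Y$. The images of these two points are distinct points of $Y$, so $r(g(y))\le|g'(\xi_y)|\,r(y)$ for some $\xi_y$ between them. Multiplying around the cycle,
\begin{equation}
\prod_{y\in Y}|g'(\xi_y)|\ge1.
\label{e.nn}
\end{equation}
Let $V$ be the total variation of $\ln\lambda$ between $u=\min Y$ and $1-w=\max Y$. Each gap of $Y$ is used at most twice, so $\sum_y\ln\lambda(\xi_y)\le\ln\Lambda+2V\le2V$. With Eq.~(\ref{e.nn}), the values of $\ln(\lambda/|g'|)$ at the points $\xi_y$ sum to at most $2V$. By Eq.~(\ref{e.russo}), $\ln(\lambda/|g'|)\ge\min(\lambda_+,\lambda_-)/k$. For any interval $J$, all but two of the points of $Y\cap J$ have $\xi_y\in J$. Hence
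\begin{equation}
|Y\cap J|\le2+\frac{2kV}{\inf_J\min(\lambda_+,\lambda_-)}.
\label{e.count}
\end{equation}

To apply this bound uniformly over ensembles we need two elementary facts. First, each of $Q=g$, $1-g$, $\lambda$ is a nonnegative combination of terms $q^i(1-q)^j$ with $i,j\le k$, so
\begin{equation}
-\frac k{1-q}\le\frac{Q'(q)}{Q(q)}\le\frac kq.
\label{e.log}
\end{equation}
In particular $V\le k\ln[1/(uw)]$.

Second, the cycle must fold. For $j=1,2$, let $c_j\in Y$ be the point with $g^j(c_j)=u$; it exceeds $u$ because $p\ge3$. The set of points of $Y$ below $c_j$ contains $u$ but not its preimage, so $g^j$ cannot map this set into itself. Some $x\in Y$ therefore satisfies
\begin{equation}
g^j(x)\ge c_j>x\ge g^j(c_j).
\label{e.fold}
\end{equation}
Thus $g^j$ has slope at most $-1$ somewhere below $c_j$, and the same holds for its logarithmic slope $d\ln g^j/d\ln q$. For $j=1$ this gives an $m$ with $b_m-b_{m+1}\ge1/k$. For $j=2$ it gives a point with $g'\ge1/k$, and hence an $m$ with $b_{m+1}-b_m\ge1/k^2$. Writing $s=\min(q,1-q)$, we obtain
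\begin{equation}
g,\ 1-g,\ \lambda_+,\ \lambda_-\ \ge\ s^k/k.
\label{e.floor}
\end{equation}

The next step is to keep $Y$ away from the end points. Put $\epsilon=(2k)^{-4}$ and $\eta=\epsilon^k/k$, and divide $(0,1)$ into $L=(0,\epsilon)$, $M=[\epsilon,1-\epsilon]$, and $R=(1-\epsilon,1)$. On $M$, all four quantities in Eq.~(\ref{e.floor}) are at least $\eta$. On $L$, the logarithmic slope of $g$ exceeds $-1$ by Eq.~(\ref{e.log}), so $c_1\notin L$. Exchanging the states $0$ and $1$ shows that the predecessor $d$ of $1-w$ is not in $R$.

We claim that $\max(u,w)\ge\eta/2$. Otherwise $c_1\in R$ and $d\in L$. Since $|g'|\le k$, we then have $g\le2k\epsilon$ on $R$ and $1-g\le2k\epsilon$ on $L$. In particular $c_2\notin R$. On $L$, the logarithmic slope of $g^2$ is
\[
\frac{d\ln(1-g)}{d\ln q}\cdot\frac{d\ln g(\zeta)}{d\ln(1-\zeta)}\bigg|_{\zeta=g(q)} .
\]
Both factors lie in $[-4k^2\epsilon,k]$ by Eq.~(\ref{e.log}), so the product exceeds $-1$ and $c_2\notin L$. Therefore $c_2\in M$ and $1-c_1\ge\eta>2w$. For $y\ge c_1$, two applications of Eq.~(\ref{e.log}) give
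\begin{align*}
g(y)&\le u(1-\epsilon)^{-k}\le d(1-\epsilon)^{-k},\\
1-g^2(y)&\le w(1-\epsilon)^{-k^2}\le2w .
\end{align*}
So $g^2$ maps the finite set $Y\cap[c_1,1)$ injectively into itself and misses $c_1$. This contradiction proves the claim.

By symmetry we may take $w\ge\eta/2$. Since $c_1\notin L$, Eq.~(\ref{e.floor}) then gives $u\ge(\eta/2)^k/k$, and so $V=O(k^3\ln k)$. Equations~(\ref{e.count}) and~(\ref{e.floor}) now bound $p$ explicitly in terms of $k$ alone, which proves that $P(k)$ is finite.

This already makes the critical condition algebraic. By the dichotomy and its proof, an ensemble is ordered for some $q_0$ exactly when one of two things happens. Either $g^2$ fixes an end point and moves all nearby points strictly toward it, or
\begin{equation}
g^p(q)=q,\qquad \Lambda_p(q)\le1
\end{equation}
has a solution with $0<q<1$ and $p\le P(k)$. The coefficients of $g$ and $\lambda$ are linear in the probabilities that define ${\cal E}$. The Tarski--Seidenberg theorem states that real quantifiers can be eliminated, algorithmically, from any finite formula built from rational polynomial inequalities~\cite{basu}. The ensembles that support order are thus described by a computable finite Boolean combination of polynomial inequalities. In particular, a polynomial one-parameter family enters or leaves this set only finitely often, however many bifurcations $g$ undergoes.

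We turn to the sharp upper bound, taking $k$ large. By Eq.~(\ref{e.count}), $Y$ has $k^{O(k)}$ points in $M$ and $k^{O(k^2)}$ points in $[\eta,1)$. Unless $\ln p=O(k^2\ln k)$, more than half of $Y$ therefore lies below $\eta$, and we assume this. Then two consecutive points lie below $\eta$, and $c_1\in R$. It follows that $g\le2k\epsilon$ on both $L$ and $R$, so $b_0,b_k\le2k\epsilon$. Every point of $Y\cap R$ has its predecessor in $M$, and hence $K\equiv|Y\setminus L|\le k^{O(k)}$.

Let $n$ be the largest index with $b_n-b_{n+1}\ge1/(4k)$. Then $b_m\le1/2$ for $m>n$, so $1-g\ge[(1-q)^k+T_{n+1}]/2$. Put $z=\binom k{n+1}^{-1/(n+1)}\le1$. The term $(1-q)^k$ decreases, $T_{n+1}$ increases, and both are at least $(1+z)^{-k}$ at $q=z/(1+z)$. Thus
\begin{equation}
w\ge w_0\equiv\tfrac12(1+z)^{-k}\ge2^{-k-1}.
\end{equation}
Since $g$ takes a value in $R$, some $b_m$ with $m\le n$ exceeds $1-\epsilon$. There is then an $m<n$ with $b_{m+1}-b_m\ge1/(4k)$. Equation~(\ref{e.pm}) gives
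\begin{equation}
\lambda_\pm\ge\tfrac18q^n\ \text{on }L,\qquad
\lambda\ge\tfrac18w_0^{k-n}\ \text{on }Y\cap R.
\label{e.LR}
\end{equation}
Set $\rho=k^{-Ak}$ and $\theta=\rho\,w_0^{(k-n)/2}$, where $A$ is a large constant. We will prove that
\begin{equation}
p\le\theta^{-n-3},
\label{e.goal}
\end{equation}
using only estimates whose implied constants do not depend on $A$.

Suppose that Eq.~(\ref{e.goal}) fails. We first show that $g$ is then nearly tangent to the diagonal at the origin. By Eqs.~(\ref{e.count}) and~(\ref{e.LR}), at most $\theta^{-n-1}$ points of $Y$, a fraction at most $\theta^2$, lie in $[\theta,1)$. Since $|g'|\le k$, Eq.~(\ref{e.nn}) forces $|g'|\ge1-\theta$ somewhere in $(0,\theta)$. Since $\ln\lambda\ge-O(k^3\ln k)$ on $Y$, the condition $\Lambda\le1$ forces $|g'|\le\lambda\le1+\theta$ somewhere in $(0,\theta)$. Also $g'>-1/2$ on $L$, by Eq.~(\ref{e.log}). The bound on $g''$ now gives $g'=1+O(k^2\theta)$ on $[0,\theta]$, and $\lambda\ge g'\ge1/2$ on $L$.

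The cycle contains a run of at least $\theta^{-2}-1$ consecutive points below $\theta$. This run is monotone, so one of its steps is at most $2\theta^2$. Expanding about that point,
\begin{equation}
|g(q)-q|\le O(k^2)(q^2+\theta^2).
\label{e.tangent}
\end{equation}
For $y\in Y\cap R$, Eq.~(\ref{e.log}) gives $\lambda\le2\lambda(y)$ on $[y,1]$ and $g(1)\le2g(c_1)\le2\theta$. Integrating $|g'|\le\lambda$, we get $g(y)\le2\theta+\lambda(y)$. Moreover $\theta^2\le8\rho^2\lambda(y)$ by Eq.~(\ref{e.LR}). Equation~(\ref{e.tangent}) therefore yields
\begin{equation}
|g^2(y)-g(y)|\le O(k^2)\,\lambda(y)\,[\lambda(y)+\rho^2].
\label{e.slow}
\end{equation}
A strong contraction near $q=1$ is thus followed by an even smaller step near $q=0$. We will see that the escape from there amplifies damage by more than the contraction reduced it.

An input can be pivotal only if one of its two values gives an active output, so $\lambda\le kg/[q(1-q)]$. Hence $\lambda(c_1)\le2k\theta/w_0\le2^{O(k)}\rho$. Define
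\[
\Delta=w_0/(kK),\qquad \ell=\min(\eta,\Delta/k^3),
\]
which are both at least $k^{-O(k)}$. Let $C$ consist of the points of $Y$ joined to $c_1$ by a chain of gaps shorter than $\Delta$. Such a chain cannot reach $L$ in $K$ steps, so $C$ has at most $K$ points and diameter at most $w_0/k$. By Eq.~(\ref{e.log}), $\lambda\le2^{O(k)}\rho<\eta$ on $C$, so $C\subset R$. All other points of $Y$ are at distance at least $\Delta$ from $C$.

Cut the cycle after each visit to $C$. A resulting segment $x_1,\dots,x_m$ starts at $x_1=g(y)$ with $y\in C$, and meets $C$ only at $x_m$. Images of points of $R$ are not in $R$, so $m\ge2$. Let $r_i$ be the distance from $x_i$ to its nearest neighbor within the segment. Then $r_m\ge\Delta$, and $r_1\le2^{O(k)}\rho\lambda(y)$ by Eq.~(\ref{e.slow}). For $i<m$ put
\[
e_i=\ln\frac{r_{i+1}}{\lambda(x_i)\,r_i}.
\]
If the nearest neighbor of $x_i$ is not $x_m$, then, as before, $e_i\le\ln\lambda(\xi_i)-\ln\lambda(x_i)$ for some $\xi_i$ between the two points. We bound $\sum_ie_i$ by separating three cases.

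(i) Suppose $\lambda(x_i)<\ell$. Then $x_i\in R$, so $i+2\le m$, and Eq.~(\ref{e.slow}) gives $r_{i+1}\le\lambda(x_i)\Delta$. If $r_i\ge\Delta$, then $e_i\le0$. If $r_i<\Delta$, the neighbor is not $x_m$, and Eq.~(\ref{e.log}) gives $e_i\le k\Delta/w_0=1/K$. These terms total at most one.

(ii) Suppose $\lambda(x_i)\ge\ell$ and the neighbor is $x_m$. There are at most two such terms, each at most $-\ln(\ell\Delta)=O(k\ln k)$.

(iii) The remaining terms total at most twice the variation of $\ln\max(\lambda,\ell)$. On $L$ this variation is $O(1)$, because $\lambda\ge1/2$ and $|\lambda'|\le k^2$. On $M$ it is $O(k\ln k)$ by Eq.~(\ref{e.log}). On $R$ the function stays between $\ln\ell$ and $\ln k$, and by Eq.~(\ref{e.log}) its total increase is at most one, so its variation is again $O(k\ln k)$.

Combining these bounds,
\[
\lambda(y)\prod_{i<m}\lambda(x_i)
=\lambda(y)\frac{r_m}{r_1}\,e^{-\sum_ie_i}
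\ge\frac{k^{-O(k)}}{\rho}>1
\]
for large $A$. The product of the left side over all segments is $\Lambda$, which contradicts Eq.~(\ref{e.crit}) and proves Eq.~(\ref{e.goal}). Now fix $A$ and put $\beta=(n+1)/k$. The bound $\binom k{\beta k}\ge e^{kH(\beta)}/(k+1)$ gives
\[
\ln(1+z)\le\ln\big(1+e^{-H(\beta)/\beta}\big)+\frac{\ln(k+1)}{n+1}.
\]
Substituting this into Eq.~(\ref{e.goal}), we obtain $\ln p\le\kappa k^3+O(k^2\ln k)$.

Canalization lowers this bound. A canalizing function, for which one value of one variable fixes the output, must be canalized to $0$ if it vanishes on both constant inputs. If all functions are canalizing, the inequalities $b_0,b_k\le2k\epsilon$ therefore give $1-g\ge s/2$. Since $d\in M$, we get $w\ge\epsilon/2$, and then $u\ge k^{-O(k)}$. By Eq.~(\ref{e.count}), every ensemble of canalizing functions, including nested ones, has $\ln p=O(k^2\ln k)$.

It remains to construct an ensemble that attains Eq.~(\ref{e.main}). We use a narrow channel between $g$ and the diagonal, as in intermittency~\cite{pomeau}. Let $\beta$ be a maximizer in Eq.~(\ref{e.main}), let $n=\lceil\beta k\rceil$, and define $c$ by
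\[
\frac c{1-c}=e^{-H(\beta)/\beta}=\beta(1-\beta)^{(1-\beta)/\beta}.
\]
Then $c<\beta$, and Chernoff's bound gives
\[
T_{n+1}(c)\le e^{kH(\beta)}c^{\beta k}(1-c)^{(1-\beta)k}=(1-c)^k .
\]
Put $w_1=(k+2)(1-c)^{k-1}$ and $\tau=2^kw_1^{(k-n-1)/2}$, so that $\ln(1/\tau)$ is of order $k^2$.

Let $F^{(j)}$ be active exactly when at least $j$ and at most $n$ inputs are active. We draw $F^{(0)}$ with probability $a\in[k^2\tau^2/2,\,2k^2\tau^2]$, $F^{(1)}$ with probability $a_1=1/k-k\tau$, and $F^{(2)}$ otherwise. Then
\begin{align*}
g&=a+a_1T_1+(1-a-a_1)T_2-T_{n+1},\\
\lambda_-&=T_{n+1}'\le k2^kq^n .
\end{align*}
Since $g\ge T_2-T_{n+1}$, we have $1-g(c)\le w_1$. An active output requires at least $k-n$ inactive inputs, and a pivotal input requires at least $k-n-1$ others to be inactive. Hence
\begin{equation}
g^2(c)\le\tau^2,\qquad\lambda(g(c))\le k2^{-k}\tau^2.
\label{e.inject}
\end{equation}

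On $J=[0,1/(10k)]$, the derivative
\[
T_2''=k(k-1)(1-q)^{k-3}[1-(k-1)q]
\]
lies between $0.8k(k-1)$ and $k^2$. The other terms of $g''$ are nonpositive and $O(k)$. For large $k$, therefore, $g$ is convex on $J$, with $g'\ge g'(0)=1-k^2\tau\ge1/2$ and
\begin{equation}
\tfrac14k^2q^2\le g(q)-q-a+k^2\tau q\le\tfrac12k^2q^2.
\label{e.channel}
\end{equation}
Beyond $J$ the motion is fast. Since $T_2(1/(10k))\to1-1.1e^{-0.1}>0.004$, we have $g\ge0.004$ on $[1/(10k),c]$, and also $g>c$ on $[0.004,c]$.

Let $y_0=g^2(c)$ and $y_{t+1}=g(\min(y_t,c))$, and choose
\[
m=\big\lfloor(8\tau)^{-n}/(k2^k)\big\rfloor\ge\tau^{-2}.
\]
At the smallest allowed $a$, Eq.~(\ref{e.channel}) gives $g(\tau)\le\tau$, so $y_m\le\tau$. At the largest, each step in $J$ is at least $k^2\tau^2$, so $y_m>c$. By continuity, $y_m=c$ for some $a$. All earlier $y_t$ are then below $c$, since otherwise $y_m$ would equal $g(c)$. Thus $c$ lies on a cycle of $g$ of period $m+2$. The fast motion beyond $J$ shows that $y_0,\dots,y_{m-2}\in J$.

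To see that this cycle is ordered, note that $y_1-y_0\ge\tau^2$ by Eq.~(\ref{e.channel}), so the $y_t$ increase. Convexity gives
\[
\prod_{t\le m-3}g'(y_t)\le\prod_{t\le m-3}\frac{y_{t+2}-y_{t+1}}{y_{t+1}-y_t}\le\tau^{-2}.
\]
On $J$ we have $\lambda=g'+2\lambda_-\le g'e^{4\lambda_-}$. The values $\lambda_-(y_t)$ with $y_t\le8\tau$ sum to at most one, by the choice of $m$. For the other $y_t\in J$,
\[
\lambda_-(y_t)\le k^2y_t^2/8\le y_{t+1}-y_t,
\]
so these also sum to at most one. The values of $\lambda$ at $y_{m-2}$, $y_{m-1}$, and $c$ are at most $k$. With Eq.~(\ref{e.inject}), we obtain $\Lambda\le e^8k^42^{-k}<1$. Finally,
\[
\ln m=n\ln(1/\tau)-O(k)=\kappa k^3-O(k^2\ln k),
\]
which completes the proof of Eq.~(\ref{e.main}).

In summary, damage in a random BN heals exactly when the activity approaches a cycle satisfying Eq.~(\ref{e.crit}), and the period of that cycle is limited by the connectivity. Both facts come from Eq.~(\ref{e.russo}): activating and repressing influences cancel in the response of the activity, but add in the response of the damage. Our statements take $N\to\infty$ before $t\to\infty$, and do not address the lengths of attractors in finite networks. The longest periods that we construct also require finely tuned ensembles. It remains open to find $P(k)$ for small $k$, to determine its true growth for canalizing functions, and to treat networks in which a finite fraction of the units regulate themselves.

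\begin{thebibliography}{99}
\bibitem{flip} Equation~(\ref{e.lin}) also holds if the replica is made by flipping, instead of redrawing, a random fraction $\delta$ of the units. Small damage of this kind therefore heals when $\Lambda<1$, and reaches a size independent of $\delta$ when the activity does not converge to an ordered cycle.
\end{thebibliography}

\end{document}
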